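\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\op}{\mr{op}}
\newcommand{\HG}{\mc H \rtimes \Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mat}{Mat}
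\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Completions of Hecke algebras]{Completions of Hecke algebras\\ without the Plancherel isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group, and suppose that a Bernstein block of its Hecke algebra is Morita equivalent to an extended affine Hecke algebra, compatibly with parabolic induction. Solleveld proved that the Schwartz completions are then Morita equivalent, and so are the reduced $C^*$-completions.

We give a short proof of this theorem, under fewer hypotheses. It uses no Plancherel isomorphism, no Langlands classification and no discrete series. The main point is that, for algebras which are finite over their centres, a Morita equivalence extends to both completions as soon as it matches the irreducible representations of the $C^*$-completions.
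\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$. Its Hecke algebra $\mc H(G)$ sits inside two topological algebras that govern the tempered representations: the Harish-Chandra--Schwartz algebra $\mc S(G)$ and the reduced $C^*$-algebra $C_r^*(G)$. An inertial equivalence class $\fs = [L,\sigma]_G$ singles out a block $\Rep(G)^\fs$ of smooth representations, together with ideals
\[
\mc H(G)^\fs \subset \mc S(G)^\fs \subset C_r^*(G)^\fs .
\]
An affine Hecke algebra $\mc H(\mc R,q)$ with positive parameters has two completions of the same kind, $\mc S(\mc R,q)$ and $C_r^*(\mc R,q)$. Many Bernstein blocks admit an equivalence
\[
\Phi_G : \Rep(G)^\fs \to \Mod(\mc H(\mc R,q) \rtimes \Gamma),
\]
with $\Gamma$ a finite group, and one would like to carry it over to the completions. The obstacle is that the completions are built from an involution and a trace, and $\Phi_G$ need not respect either. Solleveld \cite{Sol1} showed that it can be done nevertheless, provided that $\Phi_G$ belongs to a compatible family of equivalences for the Levi subgroups between $L$ and $G$. We need only two of his requirements, which make up Condition \ref{cond}:
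\begin{itemize}
\item $\Phi_G$ turns the representations parabolically induced from $L$ into the principal series of $\mc H(\mc R,q) \rtimes \Gamma$;
\item positive coroots of $\mc R$ correspond to positive roots of $(G,L)$.
\end{itemize}

\begin{thmintro}\label{thm:A} \textup{(see Theorem \ref{thm:main})} \\
Assume Condition \ref{cond}, and normalize $\Phi_G$ so that unitary supercuspidal $L$-representations correspond to unitary characters. Then $\Phi_G$ induces Morita equivalences
\[
\mc S(G)^\fs \sim_M \mc S(\mc R,q) \rtimes \Gamma \quad \text{and} \quad
C_r^*(G)^\fs \sim_M C_r^*(\mc R,q) \rtimes \Gamma .
\]
\end{thmintro}

The normalization is implicit in \cite{Sol1}, and we will see that it can always be arranged. Thus Theorem \ref{thm:A} contains the main result of that paper, \cite[Theorem 3.12]{Sol1}.

The original proof uses the Plancherel isomorphisms to write both Schwartz algebras as invariant sections of matrix bundles over compact tori. With the help of the Langlands classification on both sides, it then matches the Levi subgroups, the discrete series, the finite groups and the intertwining operators. We replace this comparison by a general fact. Call an element of a normed algebra rapidly approximable if its distance to the span of the words of length at most $n$, in a finite set of generators, is $O(n^{-k})$ for every $k$.

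\begin{thmintro}\label{thm:B} \textup{(see Theorem \ref{thm:compare})} \\
Let $A$ and $B$ be finitely generated unital *-algebras with $C^*$-norms, each finite over its centre. Every Morita equivalence between $A$ and $B$ that matches the norm-continuous irreducible modules extends to the $C^*$-completions, and to the algebras of rapidly approximable elements.
\end{thmintro}

The proof is linear algebra. In each irreducible representation, the discrepancy between the two involutions is measured by a positive operator. Its eigenvalues occur among those of one fixed matrix with central entries, so they are uniformly bounded.

Both Schwartz algebras consist precisely of the rapidly approximable elements. So Theorem \ref{thm:A} reduces to the statement that $\Phi_G$ matches the irreducible tempered representations. We derive that from Casselman's criterion, by crossing the walls between parabolic subgroups one at a time. The correspondence between discrete series, which \cite{Sol1} obtains along the way, is neither needed nor reproved here.\\

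Let us relate this to earlier work. When the equivalence comes from an isomorphism that preserves the involution and the trace, one can compare the two sides as Hilbert algebras, see \cite{BHK}, \cite[\S 10]{DeOp} and more recently \cite{AFMO,Tra}. Without such an isomorphism, preservation of temperedness was proven by Heiermann \cite{Hei} for his equivalences for classical groups, and by Solleveld \cite[\S 9]{Sol2} for equivalences with graded Hecke algebras. The plan of reducing Casselman's criterion to a single parabolic subgroup is Heiermann's. Our contribution to that step is to read off the necessary isomorphisms from the affine Hecke algebra. The K-theory of $C_r^*(G)$, which motivated \cite{Sol1}, has since been studied for general $G$ in \cite{Sol3,ClCr}.

Subalgebras defined by a rate of approximation appear in \cite{GrKl}, and the arguments in Section \ref{sec:ft} are familiar from the theory of rapid decay \cite{Jol}. Lemma \ref{lem:ps} is the easy part of Kato's irreducibility criterion \cite{Kat}. We have not found Theorem \ref{thm:B} in the literature. No result of \cite{Sol1} is used below.\\

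The paper is arranged as follows. Section \ref{sec:ft} introduces the rapid completion of an algebra. In Sections \ref{sec:AHA} and \ref{sec:group} we identify it with the Schwartz algebra, first for affine Hecke algebras and then for $p$-adic groups, and we collect a few facts about induced representations. Section \ref{sec:Morita} contains the comparison of tempered representations and the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\section{Algebras of finite type}\label{sec:ft}

By a \emph{normed finite type algebra} we mean a unital complex *-algebra $A$ with a $C^*$-norm, which is finitely generated both as an algebra and as a module over its centre $Z(A)$. Its completion is denoted $\overline A$.

Let $(\pi,V)$ be an irreducible $A$-module. As $A$ has countable dimension, $Z(A)$ acts on $V$ by scalars. Hence $V$ has finite dimension and $\pi(A) = \End_\C(V)$. In particular $\dim V$ has an upper bound that depends only on $A$. We call $\pi$ \emph{bounded} if it is continuous for the norm of $A$.

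Choose a finite dimensional subspace $A_1 \ni 1$ that generates $A$, and let $A_n$ be the span of the products of $n$ elements of $A_1$. The norms
\[
\norm{a}_{(k)} = \norm{a} + \sup\nolimits_{n \geq 1} \, n^k \dist(a,A_n) \qquad (k \in \N)
\]
define the \emph{rapid topology} on $A$. The inequality
\[
\dist(ab,A_{2n}) \leq \norm{a} \dist(b,A_n) + 2 \dist(a,A_n) \norm{b}
\]
shows that the completion $A^\infty$ for this topology is a Fr\'echet algebra.

Let $f : A \to B$ be a bounded linear map between two such algebras. If for some $c \in \N$
\begin{equation}\label{eq:prop}
f(A_n) \subset B_{cn} \quad \text{for all } n \geq 1,
\end{equation}
then $\dist(f(a),B_{cn}) \leq \norm{f} \dist(a,A_n)$, so $f$ is continuous for the rapid topologies. Call two increasing sequences of subspaces of $A$ equivalent if the identity map satisfies \eqref{eq:prop} in both directions. Equivalent sequences give the same rapid topology, so that topology does not depend on $A_1$. Using the sequences $\Mat_m(A_n)$ and $zA_n$, we see that
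\begin{equation}\label{eq:mat}
\Mat_m(A)^\infty = \Mat_m(A^\infty) \quad \text{and} \quad (zA)^\infty = zA^\infty
\end{equation}
for $m \geq 1$ and for any central idempotent $z \in A$.

\begin{lem}\label{lem:bounded}
\enuma{
\item The bounded irreducible $A$-modules are, up to isomorphism, the restrictions of the irreducible *-representations of $\overline A$.
\item An irreducible $A$-module is bounded if and only if it is continuous for the rapid topology.
}
\end{lem}
\begin{proof}
(a) In an irreducible *-representation of $\overline A$, the algebra $Z(A)$ acts by scalars. So the image of $A$ has finite dimension and equals the image of $\overline A$, and the restriction to $A$ is irreducible and bounded. Conversely, a bounded irreducible $(\pi,V)$ identifies $\End_\C(V)$ with the quotient of $\overline A$ by a closed ideal. That quotient is a $C^*$-algebra, so $\pi$ is a *-representation for some inner product on $V$.

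(b) Suppose that $\norm{\pi(a)} \leq C \norm{a}_{(k)}$ for all $a \in A$. If $a \in A_n$, then $a^m \in A_{nm}$ and therefore
\[
\norm{\pi(a)^m} \leq C (1 + (nm)^k) \norm{a}^m .
\]
Thus the spectral radius of $\pi(a)$ is at most $\norm{a}$, and $|\tr \pi(a)| \leq \dim(V) \norm{a}$ for all $a \in A$. Every matrix coefficient of $\pi$ has the form $a \mapsto \tr \pi(ab)$ with $b \in A$, so $\pi$ is bounded. The converse is trivial.
\end{proof}

Suppose now that $A$ has a basis $(b_w)_{w \in I}$ and that a function $\ell : I \to \R_{\geq 0}$ is given. We write
\[
p_k \Big( \sum\nolimits_w a_w b_w \Big) = \Big( \sum\nolimits_w |a_w|^2 (1 + \ell(w))^{2k} \Big)^{1/2},
\qquad F_n = \mr{span} \{ b_w : \ell(w) \leq n \} .
\]

\begin{lem}\label{lem:RD}
Assume that $(F_n)$ is equivalent to $(A_n)$, and that there are constants $C,d$ with $C^{-1} p_0(a) \leq \norm{a} \leq C p_d(a)$ for all $a \in A$. Then the norms $p_k$ define the rapid topology.
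\end{lem}
\begin{proof}
We may compute $\norm{a}_{(k)}$ with $F_n$ instead of $A_n$. Let $a_{>n}$ be the sum of the terms of $a$ with $\ell(w) > n$. Since $p_0(a_{>n})$ is the $p_0$-distance from $a$ to $F_n$,
\[
C^{-1} p_0(a_{>n}) \leq \dist(a,F_n) \leq C p_d(a_{>n}) \leq C n^{-k} p_{d+k}(a) .
\]
The last two inequalities give $\norm{a}_{(k)} \leq 2C p_{d+k}(a)$. The first gives
\[
p_k(a) \leq 2^k p_0(a) + \sum\nolimits_{n \geq 1} (n+2)^k p_0(a_{>n}) \leq C_k \norm{a}_{(k+2)}
\]
for some constant $C_k$.
\end{proof}

\section{Affine Hecke algebras}\label{sec:AHA}

Let $\mc R = (X,R,Y,R^\vee,\Delta)$ be a based root datum with Weyl group $W$. Write $W^e = X \rtimes W = W^{\mr{aff}} \rtimes \Omega$, where $(W^{\mr{aff}},S^{\mr{aff}})$ is the affine Coxeter system and $\Omega$ is the group of elements of length zero. For a positive parameter function $q$, the algebra $\mc H = \mc H(\mc R,q)$ has a basis $\{N_w : w \in W^e\}$. Here $N_w N_{w'} = N_{ww'}$ when the lengths add up, and $(N_s - q(s)^{1/2})(N_s + q(s)^{-1/2}) = 0$ for $s \in S^{\mr{aff}}$.

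Put $T = \Hom_\Z(X,\C^\times)$ and $\mf a = Y \otimes_\Z \R$. For $t \in T$ we define $\log|t| \in \mf a$ by $\inp{x}{\log|t|} = \log|t(x)|$. In the Bernstein presentation \cite[\S 3]{Lus}, $\mc H$ is the tensor product of its subalgebras $\mc O(T) = \mr{span}\{\theta_x : x \in X\}$ and $\mr{span}\{N_w : w \in W\}$. These are subject to
\begin{equation}\label{eq:cross}
f N_{s_\alpha} - N_{s_\alpha} s_\alpha(f) = (a_\alpha + b_\alpha \theta_{-\alpha}) \frac{f - s_\alpha(f)}{1 - \theta_{-2\alpha}}
\qquad (f \in \mc O(T), \; \alpha \in \Delta),
\end{equation}
where $a_\alpha = q(s_\alpha)^{1/2} - q(s_\alpha)^{-1/2}$ and $b_\alpha \in \R$.

As in \cite[\S 1]{Sol1}, a finite group $\Gamma$ acts on $(\mc R,q)$, and on $\mc H$ by
\[
\gamma(\theta_x N_w) = z_\gamma(x) \, \theta_{\gamma x} N_{\gamma w \gamma^{-1}} \qquad (x \in X, \; w \in W),
\]
for certain $z_\gamma \in T^W$. The characters $z_\gamma$ are unitary, as is needed for $\Gamma$ to act on the completions of $\mc H$. Hence the group $W\Gamma = W \rtimes \Gamma$ acts on $T$, and $\log|wt| = w \log|t|$ for all $w \in W\Gamma$. The algebra $\HG$ is a finitely generated module over its central subalgebra $\mc O(T)^{W\Gamma}$.

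A point $t \in T$ is a weight of an $\HG$-module $V$ if the space
\[
V_t = \{ v \in V : fv = f(t) v \text{ for all } f \in \mc O(T) \}
\]
is nonzero. A finite dimensional module is \emph{tempered} if, for all its weights $t$, $\log|t|$ lies in
\[
\mf a^- = \Big\{ \sum\nolimits_{\alpha \in \Delta} \lambda_\alpha \alpha^\vee : \lambda_\alpha \leq 0 \Big\} .
\]

\subsection{The Schwartz and $C^*$-completions} \

Put $N_w^* = N_{w^{-1}}$, and declare the $N_w$ to be orthonormal. Then $C_r^*(\mc R,q)$ is the completion of $\mc H$ for the operator norm of left multiplication. Let $\ell$ be the word length on $W^e$ with respect to $S^{\mr{aff}}$ and a finite symmetric generating set of $\Omega$. The Schwartz algebra $\mc S(\mc R,q)$ consists of the sums $\sum_w h_w N_w$ whose coefficients decrease faster than any power of $1 + \ell(w)$. We need two basic facts about it.
\begin{itemize}
\item $\norm{N_w}$ is bounded by a polynomial in $\ell(w)$. See \cite[Theorem 6.1]{Opd}, or \cite[Appendix A]{OpSo} for a proof without spectral theory.
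\item A finite dimensional $\mc H$-module is tempered if and only if it extends continuously to $\mc S(\mc R,q)$ \cite[Lemma 2.20 and Corollary 6.7]{Opd}.
\end{itemize}
With the norm of $C_r^*(\mc R,q) \rtimes \Gamma$, the algebra $\HG$ is a normed finite type algebra.

\begin{prop}\label{prop:AHA}
We have $(\HG)^\infty = \mc S(\mc R,q) \rtimes \Gamma$. An irreducible $\HG$-module is bounded if and only if it is tempered.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:RD} to $\mc H$ and its basis $(N_w)$. By the multiplication rules, $F_n$ is the span of the products of $n$ elements of $F_1$. Letting $h \in \mc H$ act on $1$ shows that $p_0(h) \leq \norm{h}$. As $W^e$ has polynomial growth, the $p_k$ define the topology of $\mc S(\mc R,q)$, and the bound on $\norm{N_w}$ yields $\norm{h} \leq C p_d(h)$ for suitable $C,d$. Hence $\mc H^\infty = \mc S(\mc R,q)$.

Now choose a $\Gamma$-stable generating subspace $\mc H_1$, and filter $\HG$ by the spaces $\mc H_n \Gamma$. The norm of $\sum_\gamma h_\gamma \gamma$ is equivalent to $\max_\gamma \norm{h_\gamma}$, so $(\HG)^\infty = \mc H^\infty \rtimes \Gamma$. The last claim follows from the second fact above and Lemma \ref{lem:bounded}.b.
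\end{proof}

\subsection{The principal series} \

For $t \in T$ we write $\ind(t) = (\HG) \otimes_{\mc O(T)} \C_t$. This module has finite dimension, and
\begin{equation}\label{eq:Frob}
\Hom_{\HG}(\ind(t),V) \cong V_t .
\end{equation}
For $\alpha \in \Delta$ consider $\iota_\alpha = (1 - \theta_{-2\alpha}) N_{s_\alpha} - a_\alpha - b_\alpha \theta_{-\alpha}$. From \eqref{eq:cross} and the quadratic relation one obtains
\[
f \iota_\alpha = \iota_\alpha s_\alpha(f), \qquad
\iota_\alpha^2 = (1 - \theta_{2\alpha})(1 - \theta_{-2\alpha}) + (a_\alpha + b_\alpha \theta_\alpha)(a_\alpha + b_\alpha \theta_{-\alpha}) .
\]
So $\iota_\alpha^2$ is a nonzero Laurent polynomial in $\theta_\alpha$. Let $E \subset \R$ be the finite set of numbers $\log|z|$, where $z \in \C^\times$ is a zero of one of these polynomials. We call $t \in T$ \emph{generic} if $\inp{\beta}{\log|t|} \notin E$ for all $\beta \in R$. The generic points form a dense $W\Gamma$-stable subset of $T$.

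\begin{lem}\label{lem:ps}
Let $t \in T$ be generic.
\enuma{
\item $\Hom_{\HG}(\ind(wt),\ind(t)) \neq 0$ for all $w \in W\Gamma$.
\item If $\End_{\HG}(\ind(t)) = \C$, then $\ind(t)$ is irreducible.
}
\end{lem}
\begin{proof}
Let $V$ be any module and let $t'$ be generic. Then $\iota_\alpha$ maps $V_{t'}$ injectively to $V_{s_\alpha t'}$, and $\gamma \in \Gamma$ maps it bijectively to $V_{\gamma t'}$. So the set of generic weights of $V$ is $W\Gamma$-stable. For $V = \ind(t)$, this and \eqref{eq:Frob} prove (a).

A nonzero submodule $V \subset \ind(t)$ has a weight, which lies in $W\Gamma t$ because $\mc O(T)^{W\Gamma}$ is central. Hence $V_t \neq 0$. Under the assumption of (b), \eqref{eq:Frob} shows that $\ind(t)_t$ is spanned by the generator $1 \otimes 1$. So $V = \ind(t)$.
\end{proof}

\section{Reductive $p$-adic groups}\label{sec:group}

Let $L$ be a Levi subgroup of $G$, let $\sigma$ be an irreducible unitary supercuspidal $L$-representation and put $\fs = [L,\sigma]_G$. By definition, $\mc S(G)^\fs$ is the ideal of $\mc S(G)$, and $C_r^*(G)^\fs$ the closed ideal of $C_r^*(G)$, generated by $\mc H(G)^\fs$.

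\subsection{The Schwartz and $C^*$-completions} \

Fix a minimal parabolic subgroup $P_0 = M_0 U_0$. Let $K_0$ be the stabilizer of a special point in the corresponding apartment of the extended building. Let $M_0^+$ be the monoid of those $m \in M_0$ on which all roots of $P_0$ have absolute value at most $1$. Then $G = K_0 M_0^+ K_0$, and the image of $M_0^+$ in the lattice $M_0 / (M_0 \cap K_0)$ is the set of lattice points in a rational polyhedral cone \cite[\S I.1]{Wal}.

Let $K$ be a Moy--Prasad subgroup of positive depth at the chosen point. It is normal in $K_0$ and has an Iwahori decomposition with respect to $P_0$ \cite[Theorem 4.2]{MoPr}, which gives $KmKm'K = Kmm'K$ for $m,m' \in M_0^+$. The algebra $\mc H(G,K)$ of $K$-biinvariant functions is spanned by the elements $h_g = \mr{vol}(KgK)^{-1} 1_{KgK}$, and
\begin{equation}\label{eq:mult}
h_{k m_1 \cdots m_j k'} = h_k h_{m_1} \cdots h_{m_j} h_{k'} \qquad (k,k' \in K_0, \; m_i \in M_0^+) .
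\end{equation}
By \cite[Corollaire 3.4]{BeDe}, $\mc H(G,K)$ is a finitely generated module over a finitely generated central subalgebra. So it is a normed finite type algebra, with the norm of $C_r^*(G)$.

Embed $G$ as a closed algebraic subgroup in some $\mr{GL}_N(F)$, such that $K_0 \subset \mr{GL}_N(\mf o_F)$. Let $\ell(g)$ be the logarithm of the largest absolute value of an entry of $g$ or $g^{-1}$. This function is proper, subadditive and $K_0$-biinvariant. We need two basic facts about the algebra $\mc S(G,K)$ of $K$-biinvariant Schwartz functions.
\begin{itemize}
\item $\mc S(G,K)$ is the completion of $\mc H(G,K)$ for the norms $f \mapsto \| (1+\ell)^k f \|_{L^2(G)}$, and it embeds continuously in $C_r^*(G)$ \cite[Proposition 28 and Theorem 29]{Vig}.
\item An irreducible smooth representation $(\pi,V)$ with $V^K \neq 0$ is tempered if and only if the $\mc H(G,K)$-module $V^K$ extends continuously to $\mc S(G,K)$ \cite[\S III.7]{Wal}. (Both say that the $K$-biinvariant matrix coefficients are tempered. Their translates span all matrix coefficients.)
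\end{itemize}

\begin{prop}\label{prop:group}
We have $\mc H(G,K)^\infty = \mc S(G,K)$. An irreducible smooth representation $(\pi,V)$ with $V^K \neq 0$ is tempered if and only if $V^K$ is a bounded $\mc H(G,K)$-module.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:RD} to $A = \mc H(G,K)$, with the $L^2$-normalized multiples of the $h_g$ as basis. Then $p_k(f) = \| (1+\ell)^k f \|_{L^2(G)}$. The first fact above gives $\norm{f} \leq C p_d(f)$, and $f = f * h_1$ gives $p_0(f) \leq \norm{f} p_0(h_1)$. Since $\ell$ is subadditive, $A_n \subset F_{cn}$ for some $c$.

For the opposite inclusion we write $g = kmk'$ with $k,k' \in K_0$ and $m \in M_0^+$. Every rational character of $M_0$ is a polynomial in the entries of $m$ and $m^{-1}$. Hence the image $x$ of $m$ in $M_0/(M_0 \cap K_0)$ has norm $O(1 + \ell(g))$. Fix finitely many lattice vectors that span the above cone. By Carath\'eodory's theorem, $x$ is a nonnegative combination of linearly independent ones among them, so with coefficients $O(1+\ell(g))$. Rounding the coefficients down leaves a remainder in a fixed finite set of lattice points of the cone.

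After changing $k$, we therefore have $g = k m_1 \cdots m_j k'$ with $j = O(1 + \ell(g))$ and with all $m_i$ in a fixed finite subset of $M_0^+$. As $K_0/K$ is finite, \eqref{eq:mult} shows that $F_n \subset A_{cn}$ for some $c$. Thus $A^\infty = \mc S(G,K)$. The last claim follows from the second fact above and Lemma \ref{lem:bounded}.b.
\end{proof}

Let $e_\fs$ be the component of $h_1$ in $\mc H(G)^\fs$, a central idempotent of $\mc H(G,K)$. We take $K$ so small that $e_\fs$ generates the ideal $\mc H(G)^\fs$ \cite[Corollaire 3.9]{BeDe}. Then $V \mapsto V^K$ is an equivalence from $\Rep(G)^\fs$ to the module category of $A^\fs := e_\fs \mc H(G,K)$. Moreover $e_\fs$ generates the ideal $\mc S(G)^\fs$ and the closed ideal $C_r^*(G)^\fs$. With \eqref{eq:mat} and Proposition \ref{prop:group} we find
\begin{equation}\label{eq:corner}
\mc S(G)^\fs \sim_M e_\fs \mc S(G) e_\fs = (A^\fs)^\infty , \qquad
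C_r^*(G)^\fs \sim_M e_\fs C_r^*(G) e_\fs = \overline{A^\fs} .
\end{equation}

\subsection{Parabolically induced representations} \

Let $T_\fs \subset \Irr(L)$ be the variety of unramified twists of $\sigma$, and let $W_\fs$ be its stabilizer in $W(G,L) = N_G(L)/L$. We identify $\mf a_L = X^*(L) \otimes_\Z \R$ with the group of positive unramified characters of $L$. Here $\mu = \lambda \otimes s$ corresponds to $\chi_\mu = |\lambda|_F^s$. For $\tau \in T_\fs$ we let $\log|\tau|$ be the unique $\mu \in \mf a_L$ such that $\tau \otimes \chi_{-\mu}$ is unitary.

Endow $\mf a_L$ with the inner product $(\cdot,\cdot)$ coming from a Weyl group invariant one for a maximal split torus of $L$. The group $W(G,L)$ acts faithfully on $\mf a_L$, by isometries. Let $\mc P(L)$ be the set of parabolic subgroups with Levi factor $L$. For $P \in \mc P(L)$, let $R(P,L) \subset \mf a_L$ be the set of roots of the split centre of $L$ in $P$. The hyperplanes orthogonal to the roots are called walls. They cut $\mf a_L$ into the chambers
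\[
C_P = \{ \mu \in \mf a_L : (\alpha,\mu) > 0 \text{ for all } \alpha \in R(P,L) \} \qquad (P \in \mc P(L)) .
\]
We denote normalized parabolic induction by $I_P^G$. The next result is a standard consequence of the geometric lemma.

\begin{thm}\label{thm:BZ} \textup{\cite[Theorems 2.8 and 2.9]{BeZe}} \\
Let $P,P' \in \mc P(L)$ and $\tau,\tau' \in T_\fs$.
\enuma{
\item $I_P^G(\tau)$ and $I_{P'}^G(\tau)$ have finite length and the same composition factors, with multiplicities.
\item $\dim \Hom_G(I_P^G(\tau), I_P^G(\tau')) \leq |\{ w \in W_\fs : w\tau \cong \tau' \}|$.
}
\end{thm}

We will use Casselman's criterion in the following form.

\begin{prop}\label{prop:Cas}
An irreducible $\pi \in \Rep(G)^\fs$ is tempered if and only if, for all $P \in \mc P(L)$ and $\tau \in T_\fs$ with $\Hom_G(I_P^G(\tau),\pi) \neq 0$,
\begin{equation}\label{eq:Cas}
(\log|\tau| , \mu) \leq 0 \quad \text{for all } \mu \in C_P .
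\end{equation}
\end{prop}
\begin{proof}
By \cite[Proposition III.2.2]{Wal}, $\pi$ is tempered if and only if the following holds for every parabolic subgroup $Q = MU$. For each irreducible subquotient of the normalized Jacquet module $J_Q(\pi)$, the real part of its central character lies in the closed cone spanned by $R(Q,M)$.

Each such subquotient gives rise to a supercuspidal subquotient of $J_{Q'}(\pi)$ for some $Q' \subset Q$. Restriction to the split centre of $M$ maps the cone for $Q'$ into the cone for $Q$. So it suffices to test supercuspidal subquotients. Up to conjugation, these are the $\tau \in T_\fs$ that occur in $J_{\overline P}(\pi)$, where $\overline P$ is opposite to some $P \in \mc P(L)$.

A supercuspidal subquotient of an admissible representation is also a subrepresentation \cite[Theorem 2.4]{BeZe}. By second adjointness \cite[\S VI.9]{Ren}, $\tau$ therefore occurs in $J_{\overline P}(\pi)$ if and only if $\Hom_G(I_P^G(\tau),\pi) \neq 0$. Finally, \eqref{eq:Cas} says that $\log|\tau|$ lies in the closed cone spanned by $R(\overline P,L) = -R(P,L)$.
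\end{proof}

\begin{lem}\label{lem:wall}
Suppose that $C_P$ and $C_{P'}$ are adjacent along a wall $H$, and let $\tau \in T_\fs$. If $\log|\tau| \in H$, or if $I_P^G(\tau \otimes \chi_\mu)$ is irreducible for some $\mu \in H$, then $I_P^G(\tau) \cong I_{P'}^G(\tau)$.
\end{lem}
\begin{proof}
The groups $P$ and $P'$ lie in a parabolic subgroup $Q$ whose Levi factor $M \supset L$ satisfies $\mf a_M = H$. For $\mu \in H$, the character $\chi_\mu$ extends to $M$. By Theorem \ref{thm:BZ}.a for $M$, the representations $\rho = I_{P \cap M}^M(\tau)$ and $\rho' = I_{P' \cap M}^M(\tau)$ have the same composition factors.

In the first case both are twists of unitary representations, so they are semisimple. In the second case $I_Q^G(\rho \otimes \chi_\mu) \cong I_P^G(\tau \otimes \chi_\mu)$ is irreducible, and hence so is $\rho$. Either way $\rho \cong \rho'$, and we apply $I_Q^G$.
\end{proof}

\section{Morita equivalences}\label{sec:Morita}

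\subsection{Conditions and first consequences} \

All equivalences of categories are $\C$-linear. We fix $P_L \in \mc P(L)$. The variety $T_\fs$ is a torus with origin $\sigma$, so any isomorphism of varieties $\Phi_L : T_\fs \to T$ is a group isomorphism followed by a translation. Hence there are $\mu_0 \in \mf a$ and a linear bijection $\mr d\Phi_L : \mf a_L \to \mf a$ with
\begin{equation}\label{eq:log}
\log|\Phi_L(\tau)| = \mu_0 + \mr d\Phi_L(\log|\tau|) \qquad (\tau \in T_\fs) .
\end{equation}

\begin{cond}\label{cond}
An equivalence $\Phi_G : \Rep(G)^\fs \to \Mod(\HG)$ and an isomorphism of varieties $\Phi_L : T_\fs \to T$ are given, such that:
\begin{enumerate}[(i)]
\item $\Phi_G(I_{P_L}^G(\tau)) \cong \ind(\Phi_L(\tau))$ for all $\tau \in T_\fs$;
\item $\mr d\Phi_L^{-1}$ sends every positive coroot of $\mc R$ to a positive multiple of an element of $R(P_L,L)$.
\end{enumerate}
\end{cond}

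Let us check that this follows from Conditions 1.1, 3.1 and 3.2 of \cite{Sol1}. These provide an equivalence between the block of $\sigma$ in $\Rep(L)$ and the modules of a subalgebra $\mc O(T) \otimes \C[\Gamma_L]$ of $\HG$. The centre of that block is $\mc O(T_\fs)$ \cite[Th\'eor\`eme 2.13]{BeDe}, which is a domain. Hence $\Gamma_L = 1$, and the resulting bijection $\Phi_L : T_\fs \to T$ is an isomorphism of varieties. Now (i) is Condition 3.1.i of \cite{Sol1} for the pair $L \subset G$, and (ii) is part of Condition 3.2.iii.

Solleveld also allows $(\HG)^\op$ in place of $\HG$. The Bernstein presentation shows that
\[
\theta_x \mapsto \theta_x , \qquad N_w \mapsto N_{w^{-1}} \; (w \in W), \qquad \gamma \mapsto \gamma^{-1} \; (\gamma \in \Gamma)
\]
defines an algebra isomorphism $\flat : (\HG)^\op \to \HG$. It is the identity on $\mc O(T)$, so transporting modules along $\flat$ brings us back to Condition \ref{cond}.

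From now on we identify $\mf a_L$ with $\mf a$ via $\mr d\Phi_L$.

\begin{lem}\label{lem:first}
Assume Condition \ref{cond}.
\enuma{
\item For every $w \in W\Gamma$ there is a $w' \in W_\fs$ with $w \circ \Phi_L = \Phi_L \circ w'$. The actions of $w$ and $w'$ on $\mf a$ agree, and $w \mu_0 = \mu_0$.
\item Suppose that $\Phi_L(\tau)$ is generic and that $\log|\tau|$ has trivial stabilizer in $W_\fs$. Then $I_P^G(\tau)$ is irreducible for all $P \in \mc P(L)$.
}
\end{lem}
\begin{proof}
(a) If $\Phi_L(\tau)$ is generic, then Lemma \ref{lem:ps}.a and Theorem \ref{thm:BZ}.b show that $w \Phi_L(\tau) = \Phi_L(w'\tau)$ for some $w' \in W_\fs$. These finitely many equations define Zariski-closed subsets of $T_\fs$, whose union is dense. As $T_\fs$ is irreducible, one of them is all of $T_\fs$. For that $w'$, \eqref{eq:log} gives $w\mu_0 + w\mu = \mu_0 + w'\mu$ for all $\mu \in \mf a$.

(b) By Theorem \ref{thm:BZ}.b, $I_{P_L}^G(\tau)$ has only scalar endomorphisms. So it is irreducible by Lemma \ref{lem:ps}.b, and Theorem \ref{thm:BZ}.a takes care of the other $P$.
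\end{proof}

We say that $\Phi_G$ is \emph{normalized} if $\mu_0 = 0$, that is, if $\Phi_L(\sigma)$ is unitary. This can always be arranged. Since $\mu_0$ is $W\Gamma$-invariant, the formula
\[
\theta_x N_w \gamma \mapsto \exp(-\inp{x}{\mu_0}) \, \theta_x N_w \gamma
\]
defines an automorphism of $\HG$. Twisting $\Phi_G$ by it preserves Condition \ref{cond} and replaces $\mu_0$ by $0$. Without the normalization $\Phi_G$ need not preserve temperedness, as one sees already for $G = F^\times$.

\subsection{Preservation of temperedness} \

\begin{thm}\label{thm:temp}
Assume Condition \ref{cond}, with $\Phi_G$ normalized. An irreducible $\pi \in \Rep(G)^\fs$ is tempered if and only if $\Phi_G(\pi)$ is tempered.
\end{thm}
\begin{proof}
By Lemma \ref{lem:first}.a the reflections $s_\beta \; (\beta \in R)$ are isometries of $\mf a$. So the linear form $\beta$ is a positive multiple of $(\beta^\vee,\cdot)$. Consider the open Weyl chamber
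\[
D = \{ \mu \in \mf a : \inp{\beta}{\mu} > 0 \text{ for all } \beta \in \Delta \} .
\]
Then $\mf a^- = \{ \lambda \in \mf a : (\lambda,\mu) \leq 0 \text{ for all } \mu \in D \}$. By Condition \ref{cond}.ii every hyperplane $\ker \beta$ is a wall, and $C_{P_L} \subset D$. Hence the chambers $C_P$ contained in $D$ have dense union in $D$, and every chamber is $W$-conjugate to one of those. We claim that
\begin{equation}\label{eq:claim}
I_P^G(\tau) \cong I_{P_L}^G(\tau) \quad \text{whenever } C_P \subset D \text{ and } \tau \in T_\fs .
\end{equation}

Since $D$ is convex, it suffices to compare two adjacent chambers $C_P, C_{P'} \subset D$. Their common wall $H$ meets $D$, so no $\beta \in R$ vanishes on $H$. If $\log|\tau| \in H$, then Lemma \ref{lem:wall} applies. Otherwise the affine hyperplane $\log|\tau| + H$ spans $\mf a$. Then no nontrivial element of $W_\fs$ fixes it pointwise, and no $\beta \in R$ is constant on it. By avoiding finitely many proper affine subspaces, we find a $\mu \in H$ such that $\tau \otimes \chi_\mu$ meets the assumptions of Lemma \ref{lem:first}.b. So $I_P^G(\tau \otimes \chi_\mu)$ is irreducible, and Lemma \ref{lem:wall} applies again. This proves \eqref{eq:claim}.

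Conjugating a pair $(P,\tau)$ by an element of $W_\fs$ changes neither the isomorphism class of $I_P^G(\tau)$ nor the validity of \eqref{eq:Cas}. In view of Lemma \ref{lem:first}.a, it is therefore enough to test Proposition \ref{prop:Cas} on the $P$ with $C_P \subset D$. For all these $P$, \eqref{eq:claim} and \eqref{eq:Frob} give
\[
\Hom_G(I_P^G(\tau),\pi) \cong \Hom_G(I_{P_L}^G(\tau),\pi) \cong \Phi_G(\pi)_{\Phi_L(\tau)} .
\]
Hence $\pi$ is tempered if and only if $(\log|t|,\mu) \leq 0$ for all weights $t$ of $\Phi_G(\pi)$ and all $\mu \in D$. That means precisely that $\log|t| \in \mf a^-$ for all these $t$.
\end{proof}

\subsection{Comparison of completions} \

Let $A$ and $B$ be unital algebras and let $\Phi : \Mod(A) \to \Mod(B)$ be an equivalence. Morita's theorem provides an idempotent $e \in \Mat_m(A)$ which is full (it generates $\Mat_m(A)$ as an ideal), and an algebra isomorphism
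\[
\varphi : B \to e \Mat_m(A) e \quad \text{such that} \quad \Phi(V) \cong e V^m \text{ naturally in } V .
\]
In the next result $e$ need not be self-adjoint, and $\varphi$ need not preserve *.

\begin{thm}\label{thm:compare}
Let $A$ and $B$ be normed finite type algebras. Suppose that an irreducible $A$-module $V$ is bounded if and only if $\Phi(V)$ is bounded. Then $\varphi$ extends to isomorphisms of topological algebras
\[
\overline B \to e \Mat_m(\overline A) e \quad \text{and} \quad B^\infty \to e \Mat_m(A^\infty) e .
\]
In particular $\overline A \sim_M \overline B$ and $A^\infty \sim_M B^\infty$.
\end{thm}
\begin{proof}
By \eqref{eq:mat} we may replace $A$ by $\Mat_m(A)$, and so assume that $m = 1$. Define a linear map $\psi : A \to B$ by $\psi(a) = \varphi^{-1}(eae)$. Then $\psi(\varphi(b)) = b$ and $\varphi(\psi(a)) = eae$. Thus it suffices to show that $\varphi$ and $\psi$ are bounded and satisfy \eqref{eq:prop}.

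Let $b_1,\ldots,b_r$ generate $B$ as a $Z(B)$-module. Choose $z_{ik} \in Z(B)$ with
\begin{equation}\label{eq:z}
\psi(\varphi(b_i)^*)^* = \sum\nolimits_k z_{ik} b_k , \qquad \text{and put} \quad \kappa = \sum\nolimits_{i,k} \norm{z_{ik}} .
\end{equation}
Let $(\pi,V)$ be a bounded irreducible $A$-module, and let $\rho = \pi \circ \varphi$ be the corresponding $B$-module on $U = \pi(e) V$. By Lemma \ref{lem:bounded}.a, $V$ and $U$ carry inner products that make $\pi$ and $\rho$ into *-representations. We do not assume any relation between these two inner products. Endow $\End_\C(U)$ and $\End_\C(V)$ with the Hilbert--Schmidt inner products $\tr(xy^*)$, and consider
\[
\begin{array}{ll}
j : \End_\C(U) \to \End_\C(V), & j(x) = x \circ \pi(e) , \\
p : \End_\C(V) \to \End_\C(U), & p(y) = \pi(e) \circ y|_U .
\end{array}
\]
Then $j \circ \rho = \pi \circ \varphi$ and $p \circ \pi = \rho \circ \psi$. Since $\tr(j(x) y) = \tr(x \, p(y))$, the adjoint of $j$ is $j^\dagger(y) = p(y^*)^*$. In particular $\norm{p} = \norm{j}$. Moreover \eqref{eq:z} gives
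\[
j^\dagger j (\rho(b_i)) = \rho \big( \psi(\varphi(b_i)^*)^* \big) = \sum\nolimits_k \rho(z_{ik}) \rho(b_k) .
\]
The $\rho(z_{ik})$ are scalars, of absolute value at most $\norm{z_{ik}}$, and the $\rho(b_i)$ span $\End_\C(U)$. Hence every eigenvalue of $j^\dagger j$ is an eigenvalue of the $r \times r$ matrix $(\rho(z_{ik}))$. Consequently
\[
\norm{p}^2 = \norm{j}^2 \leq \kappa ,
\]
a bound that does not depend on $\pi$.

Let $N$ bound the dimensions of all irreducible modules of $A$ and of $B$. Passing from Hilbert--Schmidt norms to operator norms, we obtain
\[
\norm{\pi(\varphi(b))} \leq \sqrt{\kappa N} \norm{b} \quad \text{and} \quad
\norm{\rho(\psi(a))} \leq \sqrt{\kappa N} \norm{a} .
\]
By assumption and Lemma \ref{lem:bounded}.a, $\pi$ and $\rho$ run through all irreducible *-representations of $\overline A$ and of $\overline B$, respectively. Taking suprema shows that $\varphi$ and $\psi$ are bounded.

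The map $\varphi$ is multiplicative, so $\varphi(B_1) \subset A_c$ implies $\varphi(B_n) \subset A_{cn}$. As $e$ is full, we can write $1 = \sum_{i=1}^s u_i e v_i$ with $u_i,v_i \in A$ and $u_1 = v_1 = e$. Then
\[
\Psi : A \to \Mat_s(B), \qquad \Psi(a) = \big( \psi(v_i a u_k) \big)_{i,k}
\]
is linear and multiplicative, and its upper left entry is $\psi$. So $\Psi(A_1) \subset \Mat_s(B_c)$ implies $\psi(A_n) \subset B_{cn}$.

This proves the two isomorphisms. The idempotent $e$ remains full in both completions, which gives the Morita equivalences.
\end{proof}

\begin{thm}\label{thm:main}
Assume Condition \ref{cond}, with $\Phi_G$ normalized. Then there are an idempotent $e \in \Mat_m(\mc H(G)^\fs)$ and an algebra isomorphism $\varphi : \HG \to e \Mat_m(\mc H(G)) e$, with $\Phi_G(V) \cong eV^m$, such that $\varphi$ extends to isomorphisms of topological algebras
\[
\mc S(\mc R,q) \rtimes \Gamma \to e \Mat_m(\mc S(G)) e , \qquad
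C_r^*(\mc R,q) \rtimes \Gamma \to e \Mat_m(C_r^*(G)) e .
\]
These give Morita equivalences
\[
\mc S(G)^\fs \sim_M \mc S(\mc R,q) \rtimes \Gamma \quad \text{and} \quad
C_r^*(G)^\fs \sim_M C_r^*(\mc R,q) \rtimes \Gamma .
\]
\end{thm}
\begin{proof}
By Propositions \ref{prop:AHA} and \ref{prop:group} and Theorem \ref{thm:temp}, the equivalence
\[
\Mod(A^\fs) \cong \Rep(G)^\fs \xrightarrow{\; \Phi_G \;} \Mod(\HG)
\]
matches the bounded irreducible modules. So Theorem \ref{thm:compare} applies. The completions that appear in it are identified by Proposition \ref{prop:AHA} and \eqref{eq:corner}.
\end{proof}

We conclude with two remarks on the statement. Unital $C^*$-algebras that are Morita equivalent as rings are strongly Morita equivalent \cite{Bee}. Applying this to $\overline{A^\fs}$ and $C_r^*(\mc R,q) \rtimes \Gamma$, we see that the second equivalence also holds in the sense of Rieffel.

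Finally, suppose that $\Phi_G$ originally took values in $\Mod((\HG)^\op)$. The bounded irreducible modules of $(\HG)^\op$ are the linear duals of those of $\HG$, and duality preserves weights. So $\flat$ matches the bounded irreducible modules, and by Theorem \ref{thm:compare} it extends to isomorphisms between the completions. Theorem \ref{thm:main} therefore holds in that case as well, both for the completions of $\HG$ and for their opposite algebras.

\end{document}
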